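# A short proof of the Markov theorem in handlebodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the Markov theorem of Häring-Oldenburg and Lambropoulou for oriented links in a handlebody of genus $g$, in its geometric version and in both algebraic versions. A link is braided by pulling its rising arcs to the boundary across disjoint discs. A visibility lemma in the plane lets us compare any two choices of discs. After that, the only event to examine in an isotopy is the birth of a maximum and a minimum. The proof uses no Reidemeister moves and no earlier form of Markov's theorem.

## 1. Introduction

Oriented links in the handlebody $H_g$ are closures of *mixed braids*, that is, braids containing $g$ fixed vertical strands. Häring-Oldenburg and Lambropoulou [HL, Theorems 3, 4, 5] determined when two mixed braids have isotopic closures. They gave the answer in terms of geometric $L$-moves, of algebraic $L$-moves, and of Markov moves together with a restricted conjugation. Their proof is a deduction from the relative Markov theorem of Lambropoulou and Rourke [LR1], and the difficulty lies in that theorem. Its proof puts a subdivided, labelled diagram in a special general position and shows independence of the subdivision and the labels. It then goes through the planar moves and the three Reidemeister moves.

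For $S^3$ there are further proofs by Birman [Bi], Bennequin [Be], Morton [M], Traczyk [T], Birman and Menasco [BM], and Orevkov and Shevchishin [OS]. See [Su] for open books and [BaC] for a recent version for tangles.

Here we prove all three theorems of [HL] from the definitions, for every $g\ge 0$. The simplification is that the link is never projected to a diagram. Each rising arc may be pulled to the boundary in any unobstructed horizontal direction, and such a choice survives a small motion of the link. So crossings, tangencies and triple points play no role. Two local checks remain: cutting a disc in two, and creating a pair of critical points. Apart from elementary facts on braids and isotopy, we quote only the description of a generic path of functions on a circle.

Several ingredients are borrowed. The discs are the sawteeth of [Bi], which go back to Alexander [A]. Lemma 4 and the first step of Lemma 5 adapt Birman's comparison of two sawteeth on one edge; see [BC] for an exposition. The $L$-moves, and the plan of constructing an inverse to closure, come from [LR1]. Lemma 7 is modelled on Häring-Oldenburg's derivation of conjugation from $L$-moves, recorded in [LR2, Lemma 4]. Following the rising arcs through a smooth isotopy is also the viewpoint of [OS]. What appears to be new is the use of Lemma 1 to choose and compare all the sawteeth at once on a fixed link. This replaces Birman's induction on chains of triangle moves.

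Section 2 constructs the braiding and proves the Alexander theorem. Section 3 proves the geometric Markov theorem (Theorem 2), and Section 4 the algebraic ones (Theorem 3).

## 2. Links, braids and sawteeth in $H_g$

Let $D=[0,g+1]\times[-1,1]$, with coordinates $(x,y)$, and let $F$ be $D$ with the points $(1,0),\dots,(g,0)$ removed. In $D\times[0,1]$ the last coordinate $t$ is the *level*, and it increases downwards. The vertical segments over the punctures form the fixed braid $I_g$. We identify the interior of $H_g$ with that of $F\times[0,1]$. The sides $y=-1$ and $y=1$ of $D$ are its *front* and *back*, and
$$W=(g,g+1)\times\{-1\}$$
is the part of the front to the right of all punctures. Links are nonempty, oriented and smooth. As usual, smooth and PL links have the same isotopy classification.

**Definition 1.** A *geometric mixed braid* is a motion of $n$ distinct points in $F$ that begins and ends at the same set $E$. The points of $E$ lie on the front or the back, and their $x$-coordinates differ from each other and from those of the punctures. An *isotopy* is a deformation through such motions. To form the *closure*, keep the strands off $\partial D$ except at their ends, add the segments $E\times[0,1]$, and push the result into the interior. The braid is *algebraic* if $E\subset W$.

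Front and back endpoints are those labelled 'o' and 'u' in [HL], since their closing arcs pass over and under the braid. The algebraic mixed braids with $n$ moving strands form the group $B_{g,n}$. The half twist of the $i$th and $(i+1)$st points of $E$ is $\sigma_i$. Products are read from top to bottom.

For a motion $\alpha$ and a further point $w\in\partial D$, let $\alpha^w$ denote $\alpha$, pushed off $w$ if necessary, with a stationary point added at $w$. Taking $w\in W$ to the right of $E$ gives the inclusion $B_{g,n}\subset B_{g,n+1}$.

We allow strands to have horizontal pieces, called *runs*. Disjoint paths from $E\times\{0\}$ to $E\times\{1\}$ along which $t$ never decreases still define a braid: parametrize each by $s\in[0,1]$ and replace $t(s)$ by $(1-\varepsilon)t(s)+\varepsilon s$. Uniformly close families of paths define isotopic braids. In the language of motions, a run $[p\to q]$ moves one point while the others wait. Disjoint runs at one level may be performed in any order.

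Now let $K$ be a link on which $t$ has finitely many critical points. We call $K$ *Morse* if they are all nondegenerate; critical values may coincide. The *up-arcs* of $K$ are the components of the set where $dt\le0$ along the orientation. An up-arc is either a closed arc that meets each level at most once, or a single degenerate critical point.

**Definition 2.** The *chord* with *tip* $P\in K$ and *foot* $w\in W$ is the horizontal segment from $P$ to the line $\{w\}\times[0,1]$. It is *clear* if it meets $K\cup I_g$ only at $P$ and is not tangent to $K$ there.

Let $J$ be a closed subarc of an up-arc, or a one-point up-arc. If all chords from $J$ to $w$ are clear, their union is the *tooth* $T(J,w)$, with *base* $J$ and foot $w$. A *sawtooth* on an up-arc is a finite set of teeth, with distinct feet, whose bases subdivide the up-arc. A *system* on $K$ consists of one sawtooth on each up-arc, such that these sawteeth are pairwise disjoint and all feet are distinct.

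Two chords from the same up-arc with different feet can meet only in a common tip. Thus teeth on the same up-arc never obstruct each other.

**Remark 1.** Clearness is an open condition on $P$, $w$ and $K$, in the $C^1$ topology. Indeed, consider a convergent sequence of chords, each with an extra intersection point. In the limit these points give either an extra intersection point or a tangency at the tip. By compactness, a system therefore survives small changes of its feet and subdivision points. If $K$ is Morse, it also survives small smooth deformations of $K$, with the ends of the up-arcs following the critical points.

**Lemma 1 (Visibility).** *Let $p$ be an interior point of $D$. Consider finitely many segments that miss $p$, each joining an interior point of $D$, its tip, to a point of $W$, its foot. Suppose that any two meet at most in a common tip. Then the segment $pw$ misses them all for every $w$ in some open interval of $W$.*

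*Proof.* A segment collinear with $p$ blocks only one $w$, so we may discard it. The unblocked points form an open set, and it suffices to find one.

Start with a $w$ for which $pw$ contains no tip or foot. If $w$ is blocked, let $s$ be the first segment met from $p$. Move $w$ towards the foot of $s$, say to the right. The segments do not cross, so $s$ remains first until we reach its foot or a new segment appears in front of it. A segment that appears in front of $s$ does so at an endpoint not on $W$, that is, at its tip. Hence its foot also lies to the right. We continue with whichever new segment is first immediately afterwards.

Each segment appears only once. So we eventually reach the foot of the current segment with nothing in front of it. The points just beyond this foot are unblocked. $\square$

**Lemma 2.** *Suppose that finitely many sawteeth are given, possibly several on the same up-arc. Assume that all their feet are distinct and that sawteeth on different up-arcs are disjoint. Then any up-arc $A$ carrying none of them has a sawtooth, with new feet, that is disjoint from all of them.*

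*Proof.* Let $P\in A$. The given sawteeth meet the level of $P$ in finitely many chords, to which Lemma 1 applies. This level contains only finitely many points of $K\cup I_g$. These points and the tangent line at $P$ exclude finitely many further feet. So some chord from $P$ is clear and misses the given sawteeth.

By Remark 1, its foot serves for a neighbourhood of $P$ in $A$. Subdivide $A$ so that each piece lies in one such neighbourhood. Then perturb the feet to make them new and distinct. $\square$

Applying Lemma 2 to the up-arcs in turn shows that systems exist.

**Definition 3.** The *braid* $\beta(S)$ of a system $S$ is obtained as follows. Take each tooth whose base runs from a point $P$ up to a point $Q\ne P$, and let $w$ be its foot. Replace the base by two paths:

- one descends from $(w,0)$ to the level of $Q$ and follows the chord to $Q$;
- the other follows the chord from $P$ and then descends to $(w,1)$.

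Teeth on one-point up-arcs are ignored. The resulting strands are disjoint and never rise, so $\beta(S)$ is an algebraic mixed braid.

**Theorem 1 (Alexander theorem in $H_g$).** *If $S$ is a system on a Morse link $K$, then the closure of $\beta(S)$ is isotopic to $K$. Hence every link in $H_g$ is isotopic to the closure of an algebraic mixed braid. Moreover, every algebraic mixed braid is $\beta(S)$ for some system $S$ on a Morse link.*

*Proof.* Each tooth is a disc that meets $K\cup I_g$ only in its base, and two teeth share at most an endpoint of their bases. Slide each base across its tooth. It becomes two chords joined by a rising segment over the foot $w$. In the closure of $\beta(S)$, the same two chords are joined by a path that goes down, then up the closing arc, then down again. This path can be taken in a thin planar strip along $\{w\}\times[0,1]$, where it shrinks to the rising segment. This proves the first assertion. The second follows because a small perturbation makes any link Morse.

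Now let $\beta$ have endpoints $w_1,\dots,w_n\in W$. Let $\Pi$ be the plane $y=-1+\varepsilon$. Draw the closure with its $i$th closing arc in $\Pi$, directly behind $w_i$. Make the strands smooth and descending, slanted within $\Pi$ near their ends, and behind $\Pi$ elsewhere. Rounding the corners within $\Pi$ gives a Morse link whose up-arcs are the closing arcs. The chords from the $i$th closing arc to $w_i$ are transverse to $\Pi$ and lie in front of it. They form a system whose braid is $\beta$. $\square$

## 3. The geometric Markov theorem in $H_g$

**Definition 4.** Let $\beta$ be a geometric mixed braid. Let $w$ be a point of the front or the back whose $x$-coordinate differs from those of the endpoints and punctures. In the projection of $\beta^w$ to the $(x,t)$-plane, the new strand lies over everything or under everything. An *$L$-move at $w$* adds this strand and smooths one of its crossings with a moving strand, respecting orientations. It is an *$L_o$-move* if $w$ is on the front, and an *$L_u$-move* otherwise. Isotopy and $L$-moves generate *$L$-equivalence*.

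The smoothing cuts the old strand, leads its upper part to the bottom, and joins its lower part to the top. So this is the move of [HL, Definition 6].

**Remark 2.** An $L$-move does not change the isotopy class of the closure. The two new half-strands and their closing arc form a long curl beside $\{w\}\times[0,1]$, which can be shrunk away.

**Theorem 2 (Geometric Markov theorem in $H_g$).** *Two geometric mixed braids have isotopic closures if and only if they are $L$-equivalent.*

For algebraic mixed braids, write $\beta\approx\beta'$ for the equivalence generated by isotopy and $L_o$-moves at points of $W$. We shall show that the $\approx$-class of $\beta(S)$ depends only on the isotopy class of the link. First we need a way to recognize $L$-moves.

**Lemma 3.** *Write a geometric mixed braid as a product of two motions, $\beta=\alpha_1\alpha_2$, and let $w$ be as in Definition 4. Take an arc in $F$ that joins $w$ to a point $q$ of the intermediate configuration and avoids its other points. Let $h$ be a half twist, of either sign, along this arc. Then $\alpha_1^w\,h\,\alpha_2^w$ is obtained from $\beta$ by isotopy and an $L$-move at $w$.*

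*Proof.* Let $\gamma$ slide $q$ along the arc and place it just beside $w$. Replacing $\alpha_1,\alpha_2$ by $\alpha_1\gamma,\gamma^{-1}\alpha_2$, we may assume that $h$ is a single crossing of the new strand with its neighbour. In $\beta^w$, let this neighbour make a small detour across the new strand and back. This creates two cancelling crossings. Smoothing one of them leaves $h$, and smoothing the other leaves $h^{-1}$. $\square$

We shall mostly use the following special case. Suppose that an algebraic mixed braid has a run $[p\to q]$ along the boundary of a horizontal disc $\Delta$, and that $\Delta$ otherwise misses the braid and $I_g$. Suppose also that $\partial\Delta$ passes through a point $w\in W$ whose vertical line misses the braid. The *relay across $\Delta$* adds a point at $w$ and makes the substitution
$$[p\to q]\ \longmapsto\ [w\to q]\,[p\to w],$$
where the new runs follow the other two arcs of $\partial\Delta$. The motion $[q\to p][w\to q][p\to w]$ exchanges two points by moving them around $\partial\Delta$ in the same sense, so it is a half twist. By Lemma 3, *a relay preserves the $\approx$-class*.

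**Lemma 4.** *Let $S$ and $S'$ be systems on a Morse link that differ in one tooth only, namely $T(J,v)$ in $S$ and $T(J,w)$ in $S'$. Cut $J$ into an upper arc $J_0$ and a lower arc $J_1$. Let $S''$ be the system in which this tooth is replaced by $T(J_0,w)$ and $T(J_1,v)$. Then*
$$\beta(S)\approx\beta(S'')\approx\beta(S').$$

*Proof.* Write $J_0=\{(a(t),t):t_0\le t\le t_1\}$, with top point $Q=(q,t_0)$. Let $V_t$ be the broken line at level $t$ from $v$ through $a(t)$ to $w$. The braid $\beta(S)$ has the run $[v\to q]$ at level $t_0$. In its place, $\beta(S'')$ has the run $[w\to q]$ at level $t_0$ and a run along $V_{t_1}$.

Let $C$ consist of $I_g$ and all of $\beta(S)$ except the part of the strand from $(v,0)$ that precedes $Q$. This set is common to the two mixed braids. Since $S$ and $S'$ are systems, $C$ meets the surface
$$\Sigma=\bigcup_{t_0\le t\le t_1}V_t=T(J_0,v)\cup T(J_0,w)$$
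only in $Q$. Near $Q$, the set $C$ is a single arc that leaves $Q$ and never rises. A short initial piece of it, with $Q$ removed, therefore lies on one side of $\Sigma$. That is, it lies either inside or outside the union of the triangles spanned by the $V_t$. The rest of $C$ is at a positive distance from $\Sigma$.

Push each $V_t$ slightly to the other side, by moving its middle vertex away from or towards the midpoint of $vw$. Call the result $V'_t$. The thin closed region between $V_t$ and $V'_t$ misses $C\setminus\{Q\}$.

In $\beta(S'')$ we can now move the run along $V_{t_1}$ to $V'_{t_1}$. We then raise it through the $V'_t$ until it takes place along $V'_{t_0}$, immediately after $[w\to q]$. The result is the relay of $\beta(S)$ across the quadrilateral between $V_{t_0}$ and $V'_{t_0}$. Thus $\beta(S)\approx\beta(S'')$.

For the other equivalence, replace $t$ by $1-t$ and reverse the orientation of the link. This exchanges upper and lower arcs, inverts braids, and takes relays to relays. $\square$

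**Lemma 5.** *Any two systems $S,S'$ on a Morse link satisfy $\beta(S)\approx\beta(S')$.*

*Proof.* We use induction on the number $d\geq 1$ of up-arcs on which the systems differ. Let $A$ be one of these, with sawteeth $X$ in $S$ and $X'$ in $S'$. By Remark 1 we may assume that $X$ and $X'$ have no foot in common.

Suppose that $d=1$. Lemma 4, with $w$ close to $v$, allows us to add subdivision points. So we may assume that $X$ and $X'$ have the same bases. Then Lemma 4 changes the feet of $X$ into those of $X'$, one at a time. Every intermediate collection is a system, because teeth on the same up-arc do not obstruct each other.

Suppose that $d>1$. By Lemma 2, choose new sawteeth on the other $d-1$ arcs that are disjoint from each other, from the common sawteeth of $S$ and $S'$, and from *both* $X$ and $X'$. The new and the common sawteeth form a system $R$ together with $X$, and a system $R'$ together with $X'$. In the sequence $S,R,R',S'$, consecutive systems differ on fewer than $d$ up-arcs. $\square$

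**Lemma 6.** *Algebraic mixed braids with isotopic closures are $\approx$-equivalent.*

*Proof.* By Lemma 5, a Morse link $K$ determines a $\approx$-class $b(K)$. By Theorem 1, it suffices to show that isotopic Morse links determine the same class.

We use the following standard transversality statement [C]. A smooth path of functions on a closed $1$-manifold, with Morse ends, has an arbitrarily small perturbation with the same ends that is Morse except at finitely many parameters. At each of these, exactly one critical point is degenerate, and a pair of critical points is born or dies there as in the model $s^3-\lambda s$.

Apply this to the level function along an isotopy $K_\lambda$. A small perturbation keeps the links embedded in $H_g$. By Remark 1, $b(K_\lambda)$ is constant between the exceptional parameters. Reversing $\lambda$ if necessary, we need only consider a pair of critical points that is born at $P\in K_0$ and is present for $\lambda>0$.

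Choose a system on $K_0$ in which $P$ lies in exactly one base, and let $w$ be the foot of that tooth. The tangent at $P$ is horizontal and does not point along the chord. So $P$ has a short arc neighbourhood $N_0$ in $K_0$ whose continuations $N_\lambda\subset K_\lambda$ satisfy, for small $|\lambda|$:

$(*)$ *Seen from $w$, the vertical projection of $N_\lambda$ to $D$ turns strictly monotonically.*

All the other teeth persist for small $|\lambda|$. There are two cases.

*The link descends through $P$.* Then $P$ is a one-point up-arc. Let $\beta_0$ be the braid of our system on $K_0$. For $\lambda<0$ the other teeth form a system with braid $\beta_0$. For $\lambda>0$ we complete them to a system $S_\lambda$ by one tooth, with foot $w$, on the short new up-arc. This is possible by Remark 1.

Choose a level $c$ between the two new critical values. Let $J$ be the subarc of $N_\lambda$ between the first and the last of its three points at level $c$. It contains the new up-arc, and it shrinks to $P$ as $\lambda\to0$. Flatten $J$ and the new tooth vertically into the level $c$.

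This deforms $\beta(S_\lambda)$ without collisions. Indeed, by $(*)$ the piece of strand leaving $w$ and the piece arriving at $w$ lie in disjoint sectors as seen from $w$, and the departure always precedes the arrival. Everything else stays at a distance from the chord at $P$ that is bounded below as $\lambda\to0$.

The tooth becomes a horizontal disc $\Delta$. The deformed braid is the relay across $\Delta$ of the braid in which the new tooth is omitted and all of the flattened $J$ is kept as a run. The latter braid is uniformly close to $\beta_0$. Hence $\beta(S_\lambda)\approx\beta_0$.

*The link rises through $P$.* Then $P$ is interior to a base. Cut this base at $P$, and give its two halves feet close to $w$ and on opposite sides of $w$. Put each foot on the same side of the vertical plane through $P$ and $w$ as the corresponding half of $N_0$. This system persists for $\lambda\le0$.

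For $\lambda>0$, let the two bases end at the two new critical points. The up-arc has split in two, so we must check that its two sawteeth are disjoint. They share only the levels between the new critical values. At these levels their chords belong to the two teeth just made and have their tips in $N_\lambda$. By $(*)$, these chords are separated by the vertical plane through $w$ and a point of $N_\lambda$ between the two critical points.

So we have systems for all small $|\lambda|$. Their braids vary continuously with $\lambda$ and are therefore isotopic. $\square$

It remains to deal with endpoints outside $W$.

**Lemma 7.** *Every geometric mixed braid is $L$-equivalent to an algebraic one.*

*Proof.* Let $v\notin W$ be an endpoint of $\beta$, and choose $w\in W$ with a new $x$-coordinate. Write $\beta=\gamma\beta_0\gamma^{-1}$, where $\gamma$ moves the other endpoints slightly into the interior, and $\beta_0$ touches $\partial D$ only in its two ends at $v$. Let $\tau$ move a point from $v$ to $w$ along an interior arc very close to $\partial D$. Put $\beta_1=\tau^{-1}\beta_0\tau$.

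Let $h$ be the half twist that takes $v$ to $w$ along this arc, and takes $w$ to $v$ along the parallel arc of $\partial D$. In $h^{-1}\beta_0^w h$, one point travels along $\partial D$ from $v$ to $w$, waits, and returns, while the others perform $\beta_1$. Once the others are pushed off $\partial D$, this excursion can be contracted. Hence
$$\beta_0^w\,h=h\,\beta_1^v .$$
Conjugate both sides by $\gamma$. By Lemma 3, the resulting braid is obtained from $\beta$ by an $L$-move at $w$. It is also obtained from $\gamma\beta_1\gamma^{-1}$ by an $L$-move at $v$. The braid $\gamma\beta_1\gamma^{-1}$ has fewer endpoints outside $W$ than $\beta$, so we finish by induction. $\square$

*Proof of Theorem 2.* By Remark 2, $L$-equivalent braids have isotopic closures. Conversely, take two braids with isotopic closures. By Lemma 7 they are $L$-equivalent to algebraic mixed braids, and the closures of these are still isotopic. Now apply Lemma 6. $\square$

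## 4. The algebraic Markov theorems

**Definition 5.** An *algebraic $L$-move* is an $L_o$- or $L_u$-move on an element of $B_{g,n}$ whose new strand lies to the right of $I_g$. The resulting diagram, with its labels ignored, is read as an element of $B_{g,n+1}$.

**Theorem 3 (Algebraic Markov theorems in $H_g$).** *For $\beta,\beta'\in\bigsqcup_{n\ge1}B_{g,n}$ the following are equivalent.*

1. *The closures of $\beta$ and $\beta'$ are isotopic in $H_g$.*
2. *The braids are related by finitely many algebraic $L$-moves and their inverses.*
3. *The braids are related by finitely many of the following moves and their inverses:*
   - *Markov move: $\beta_1\beta_2\mapsto\beta_1\sigma_n^{\pm1}\beta_2$, where $\beta_1,\beta_2\in B_{g,n}$;*
   - *Markov conjugation: $\alpha\mapsto\sigma_i^{-1}\alpha\sigma_i$, where $\alpha\in B_{g,n}$ and $1\le i<n$.*

*Proof.* Lemma 6 gives (1) $\Rightarrow$ (2).

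For (2) $\Rightarrow$ (3), consider an algebraic $L$-move on $\beta\in B_{g,n}$ whose new strand is the $i$th moving strand. Smoothing a crossing is the same as inserting its inverse just above or just below it. So the move inserts a half twist between the new strand and a neighbour, which we may take on either side. Shorten the arc of this half twist as in Lemma 3. At that level, move the remaining points to their standard positions and back. This factors $\beta$ as $\beta_1\beta_2$ with $\beta_1,\beta_2\in B_{g,n}$.

If $i=n+1$, take the neighbour on the left. The move is then a Markov move.

If $i\le n$, take the neighbour on the right. The move then produces
$$\iota(\beta_1)\,\sigma_i^{\pm1}\,\iota(\beta_2),$$
where $\iota$ lays a vertical strand over or under a braid in position $i$. Pulling this strand to the far right shows that $\iota(\alpha)=\delta\alpha\delta^{-1}$. Here $\delta=\sigma_i^e\cdots\sigma_n^e$, and $e=\pm1$ depends on the type of the move.

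Put $\rho=\sigma_i^e\cdots\sigma_{n-1}^e\in B_{g,n}$. Repeated use of the braid relation $\sigma_{j+1}^{-e}\sigma_j\sigma_{j+1}^{e}=\sigma_j^{e}\sigma_{j+1}\sigma_j^{-e}$ gives $\delta^{-1}\sigma_i\delta=\rho\sigma_n\rho^{-1}$. Therefore
$$\iota(\beta_1)\,\sigma_i^{\pm1}\,\iota(\beta_2)=\delta\,\big((\beta_1\rho)\,\sigma_n^{\pm1}\,(\rho^{-1}\beta_2)\big)\,\delta^{-1}.$$
This is a Markov move on $\beta$ followed by Markov conjugations and their inverses.

For (3) $\Rightarrow$ (1), a Markov move is an $L$-move by Lemma 3, so Remark 2 applies. In the closure of $\sigma_i^{-1}\alpha\sigma_i$, the last crossing slides along two adjacent closing arcs and cancels the first. $\square$

**Remark 3.** Lemma 6 shows that $L_o$-moves alone suffice in (2). For $g=0$ the $\sigma_i$ generate the whole braid group, and Theorem 3 is the classical Markov theorem together with the one-move version of [LR1].
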